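\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\lel}{\mathbb{L}}
\newcommand{\fan}{\mathbb{F}}
\newcommand{\x}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Ample generics and the Lelek fan]{Ample generics for the homeomorphism group of the Lelek fan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the homeomorphism groups of the Lelek fan and of the Cantor fan have ample generics. More generally, a countable virtually free group has a generic action on either fan exactly when it is finitely generated. It follows that both homeomorphism groups have the automatic continuity property, and that the homeomorphism group of the Lelek fan has the Bergman property and no proper subgroup of index less than the continuum. Neither group is quasi non-archimedean.
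\end{abstract}

\subjclass[2020]{03E15, 37B05, 54F15, 54H11}

\keywords{Lelek fan, ample generics, Fra\"{i}ss\'{e} limits, homeomorphism groups}

\maketitle

\section{Introduction}

\subsection{Lelek fan and generic homeomorphisms}

Let $C$ be the middle third Cantor set. Collapsing $C\times\{0\}$ in $C\times[0,1]$ to a point $v$, the \emph{top}, gives the \emph{Cantor fan} $F$. The \emph{Lelek fan} $L$ is a non-degenerate subcontinuum of $F$ whose endpoints are dense in it. It was found by Lelek \cite{L}, and it is unique up to homeomorphism by theorems of Bula--Oversteegen \cite{BO} and Charatonik \cite{C}.

Throughout, $X$ is either $L$ or $F$, and $H(X)$ is its Polish group of homeomorphisms. Every element of $H(X)$ fixes $v$. We write $d$ both for a compatible metric on $X$ and for the supremum distance between maps into $X$. An \emph{$\epsilon$-homeomorphism} is an $h\in H(X)$ with $d(h,\Id)<\epsilon$.

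A Polish group $G$ acts by conjugation on the Polish space $\Hom(\Gamma,G)$, for any countable group $\Gamma$. It has \emph{ample generics} if this action has a comeager orbit whenever $\Gamma$ is free of finite rank, that is, if there is a comeager diagonal conjugacy class in $G^n$ for every $n$. We put $\Act(\Gamma)=\Hom(\Gamma,H(X))$, and call an element of this space a \emph{generic action} if its conjugacy class is comeager.

Barto\v{s}ov\'a--Kwiatkowska \cite{BK} proved that $H(L)$ has a dense conjugacy class, and also that it is simple, totally disconnected, and generated by each neighbourhood of the identity. Recently Malicki \cite{M2} proved that $H(L)$ and $H(F)$ have a comeager conjugacy class. This is the case $n=1$ of ample generics. The step from $n=1$ to $n=2$ can fail: the group of increasing homeomorphisms of $[0,1]$ has a comeager conjugacy class, but no generic pair (see \cite{KR}).

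For the Cantor set, ample generics were established by Kwiatkowska \cite{Kw}, and Doucha \cite{D} obtained generic actions of free products of finitely many finite and cyclic groups. The first groups with ample generics that are not non-archimedean are due to Ka\"ichouh--Le Ma\^itre \cite{KL} and Malicki \cite{M1}. They are groups of measurable maps, full groups, and Polishable subgroups of $S_\infty$.

\subsection{Projective Fra\"{i}ss\'{e} limits}

Finite trees are rooted. The root $r$ is the least element of the usual tree order. The \emph{wedge} of finitely many trees, or of pointed spaces, is their disjoint union with the roots identified. We represent $X$ as a quotient of a partially ordered Cantor space $\x$, and treat the two fans together using the following conventions.

\smallskip
\emph{The Lelek case.} Here $\x=\lel$ is the projective Fra\"{i}ss\'{e} limit, in the sense of Irwin--Solecki \cite{IS}, of the family of finite rooted trees; see \cite[Section 2]{BK}. It is an inverse limit of trees, and we order it coordinatewise. A \emph{tree} is any finite rooted tree. All points of $\lel$ and all vertices of trees are called \emph{terminal}.

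\smallskip
\emph{The Cantor case.} Here $\x=\fan=(C\times C)/(C\times\{0\})$, with $(c,t)\le(c,t')$ for $t\le t'$. A \emph{tree} is a wedge of finitely many finite chains, each with at least two elements. Only maximal points and maximal vertices are \emph{terminal}.

\smallskip
In both cases the order on $\x$ is closed and has a least element $r$, each set $[r,x]=\{y\colon y\le x\}$ is a compact chain, and the terminal points form a closed set. Identifying each point with its immediate successor, when it has one, gives a quotient map $\pi\colon\x\to X$. Its fibres have at most two points, and $\pi^{-1}(v)=\{r\}$. Let $\Aut(\x)$ be the Polish group of homeomorphisms of $\x$ that are order automorphisms. Each $g\in\Aut(\x)$ induces $g^*\in H(X)$.

A \emph{segment} of $\x$, or of a tree, is a set $[r,x]$ with $x$ terminal. An \emph{epimorphism} from $\x$ or a tree onto a tree is a continuous monotone surjection that maps every segment onto a segment. Epimorphisms send consecutive points to equal or consecutive vertices, and every terminal vertex has a terminal preimage. If $\phi=p\psi$, where $\phi$ and $\psi$ are epimorphisms, then $p$ is an epimorphism. The \emph{cells} of an epimorphism $\phi\colon\x\to A$ are the compact sets $\pi\phi^{-1}(a)$, $a\in A$. Cells of adjacent vertices intersect.

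In the Lelek case these are the automorphisms and epimorphisms of \cite{BK}. Indeed, the relation $R(x,y)$ used there says that $y$ is $x$ or an immediate successor of $x$, the two notions of epimorphism clearly agree on finite trees, and every continuous map from $\lel$ to a finite set factors through a term of the inverse sequence.

\begin{proposition}\label{facts}
In both cases the following hold.
\begin{itemize}
\item[(P1)] Every tree is an epimorphic image of $\x$. Every continuous map from $\x$ to a finite set factors through an epimorphism.
\item[(P2)] If $\phi_1,\phi_2\colon\x\to A$ are epimorphisms, then $\phi_2=\phi_1h$ for some $h\in\Aut(\x)$.
\item[(P3)] If $\phi\colon\x\to A$ and $p\colon B\to A$ are epimorphisms, then $\phi=p\theta$ for some epimorphism $\theta\colon\x\to B$.
\item[(P4)] The homomorphism $g\mapsto g^*$ is continuous and has dense image.
\item[(P5)] The wedge of finitely many copies of $\x$ is isomorphic to $\x$.
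\end{itemize}
\end{proposition}

\begin{proof}
Note that (P3) follows from (P1) and (P2).

In the Lelek case, (P1) and (P2) define the limit, and (P4) is proved in \cite[Subsection 2.2]{BK}. Properties (P1) and (P3) characterize the limit up to isomorphism \cite[Proposition 2.2]{Kw}, so for (P5) we check them for the wedge. A continuous map from the wedge to a finite set factors through a wedge of epimorphisms. Given $\phi$ and $p$ as in (P3), the restriction of $\phi$ to the $j$-th copy is an epimorphism onto a subtree $A_j$ containing the root. Lift it to an epimorphism onto $p^{-1}(A_j)$, and glue these lifts. Taking for $A$ a single point gives the first part of (P1).

In the Cantor case (P5) is clear. Epimorphisms are obtained by cutting the first factor of $C\times C$ into clopen sets and, over each of them, the second factor into clopen intervals. This gives (P1). For (P2), the maps $\phi_i(c,\cdot)$ are locally constant in $c$. For each branch $b$ of $A$, those $c$ for which $\phi_i(c,\cdot)$ has image $b$ form a non-empty clopen set. Choose $h_0\in H(C)$ that carries these sets for $i=2$ onto the corresponding sets for $i=1$. All non-empty clopen intervals of $C$ are order isomorphic. Hence there are increasing homeomorphisms $h_c$ of $C$, locally constant in $c$, with $\phi_1(h_0c,h_ct)=\phi_2(c,t)$.

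Finally, every homeomorphism of $F$ has the form $(c,t)\mapsto(h_0c,h_ct)$, where $h_0\in H(C)$ and $h_c$ is an increasing homeomorphism of $[0,1]$ depending continuously on $c$. Approximate $c\mapsto h_c$ by a locally constant function whose values permute the dyadic rationals. The resulting homeomorphism lifts to $\fan$. This gives the density in (P4), and continuity follows from the uniform continuity of $\pi$.
\end{proof}

We find comeager orbits with a criterion that Malicki \cite{M2} also uses for single homeomorphisms.

\begin{proposition}[Rosendal; see {\cite[Proposition 3.2]{BMT}}]\label{ros}
A continuous action of a Polish group $G$ on a Polish space has a comeager orbit if and only if it is topologically transitive and the following holds. For every neighbourhood $N$ of the identity, every non-empty open set $U$ contains a non-empty open set $U'$ such that $N\cdot W_1\cap W_2\neq\emptyset$ for all non-empty open $W_1,W_2\subseteq U'$.
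\end{proposition}

\subsection{Summary of results}

In Section 2, we show that $\Aut(\lel)$ and $\Aut(\fan)$ have ample generics (Theorem \ref{aut}). In Section 3, we prove the following.
\begin{enumerate}
\item The groups $H(L)$ and $H(F)$ have ample generics (Theorem \ref{main}).
\item A countable virtually free group has a generic action on $L$, or on $F$, if and only if it is finitely generated (Theorem \ref{vf}).
\item Every homomorphism from $H(L)$ or $H(F)$ to a separable topological group is continuous. The group $H(L)$ has no proper subgroup of index less than $2^{\aleph_0}$, and it has the Bergman property (Corollaries \ref{ac} and \ref{berg}).
\item The groups $H(L)$ and $H(F)$ are not quasi non-archimedean in the sense of Gelander--Le Ma\^itre \cite{GL} (Proposition \ref{qna}).
\end{enumerate}
We know of no earlier example of a Polish group with ample generics that is not quasi non-archimedean.

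The proof attaches to an action of a free group its \emph{trace}, which records the itineraries of all segments. Actions with equal traces can be amalgamated, and we construct open sets on which the trace is constant. The idea of allowing each vertex to be non-deterministic in only one direction comes from Kwiatkowska \cite[Theorem 4.1]{Kw}, and finite automata on free products are used for a similar purpose in \cite{D}. Here we must also control the order along segments, and the orbits that pass close to the top, where all branches meet.

\section{Generic tuples of automorphisms}

The goal of this section is the following theorem.

\begin{theorem}\label{aut}
The groups $\Aut(\lel)$ and $\Aut(\fan)$ have ample generics.
\end{theorem}

Let $\Phi$ be the free group on $s_1,\ldots,s_n$, where $n\ge1$, and let $S=\{s_1^{\pm1},\ldots,s_n^{\pm1}\}$. In the Cayley tree of $\Phi$ we join $w$ to $sw$ for $s\in S$. In this section an \emph{action} is an element of $\Hom(\Phi,\Aut(\x))$. For an action $\alpha$ and an epimorphism $\psi$ defined on $\x$, put
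\[
s^{\psi,\alpha}=\{(\psi x,\psi\alpha(s)x)\colon x\in\x\}.
\]
By uniform continuity, a given neighbourhood of $\alpha$ contains
\[
U(\alpha,\psi)=\{\beta\colon s^{\psi,\beta}\subseteq s^{\psi,\alpha}\text{ for all }s\in S\}
\]
as soon as the fibres of $\psi$ are small enough.

\subsection{Diagrams and traces}

A \emph{path} between finite chains $I$ and $J$ is a chain $P$ in the product order on $I\times J$ that projects onto both factors. A step between consecutive points of $P$ is \emph{horizontal}, \emph{vertical}, or \emph{diagonal}, according as the first, the second, or both coordinates change. We write $P^{-1}$ for the transposed path.

A \emph{diagram} $\D$ consists of a finite non-empty set $V$ of \emph{states}, finite chains $I_u$ for $u\in V$, and, for each $s\in S$, a set of \emph{$s$-edges} $(u,P,u')$, where $P$ is a path between $I_u$ and $I_{u'}$. We require that the inverse $(u',P^{-1},u)$ of an $s$-edge be an $s^{-1}$-edge, and that for every $s$ some $s$-edge start at every state. In the Cantor case the chains must have at least two elements. The \emph{tree of $\D$} is the wedge $B$ of the chains $I_u$. Let $s^B\subseteq B\times B$ be the union of the paths of all $s$-edges.

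An action $\alpha$ \emph{follows $\D$ via} an epimorphism $\theta\colon\x\to B$ if for all $s\in S$:
\begin{itemize}
\item[(D1)] $s^{\theta,\alpha}\subseteq s^B$;
\item[(D2)] whenever $y$ is the immediate successor of $x$, and the pairs $(\theta x,\theta\alpha(s)x)$ and $(\theta y,\theta\alpha(s)y)$ differ in both coordinates, these pairs are consecutive points in the path of some $s$-edge.
\end{itemize}
By symmetry, it is enough to check this for $s=s_1,\ldots,s_n$. The next lemma is a version of an observation in \cite[Subsection 3.2]{BK}.

\begin{lemma}\label{real}
For every diagram $\D$ and epimorphism $\theta\colon\x\to B$, the actions that follow $\D$ via $\theta$ form a non-empty open set.
\end{lemma}

\begin{proof}
The conditions depend only on the maps $\theta\alpha(s)$, so they are open. Let $B_k$ be the wedge of the paths of all $s_k$-edges. The two coordinate maps $p_k,q_k\colon B_k\to B$ are epimorphisms. By (P3), $\theta=p_k\psi_k$ for an epimorphism $\psi_k\colon\x\to B_k$. By (P2), we can choose $\alpha(s_k)$ with $\theta\alpha(s_k)=q_k\psi_k$. Then $\alpha$ satisfies (D1) and (D2).
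\end{proof}

Let $\phi\colon\x\to A$ be an epimorphism, or the map onto a one-point set. The \emph{coding map} and the \emph{trace} of an action $\alpha$ are
\begin{gather*}
c^\phi_\alpha\colon\x\to A^\Phi,\qquad c^\phi_\alpha(x)(w)=\phi(\alpha(w)x),\\
\Tr_\phi(\alpha)=\{c^\phi_\alpha(I)\colon I\text{ is a segment of }\x\}.
\end{gather*}
The coding map is continuous, and it is monotone for the product order on $A^\Phi$.

\begin{proposition}\label{amalg}
Suppose that $\Tr_\phi(\alpha_1)=\Tr_\phi(\alpha_2)$, and let $W_i$ be a neighbourhood of $\alpha_i$ for $i=1,2$. Then there is $h\in\Aut(\x)$ such that $\phi h=\phi$ and $hW_1h^{-1}\cap W_2\neq\emptyset$.
\end{proposition}

\begin{proof}
Choose an epimorphism $\psi\colon\x\to A'$ such that $U(\alpha_i,\psi)\subseteq W_i$ for $i=1,2$, and $\phi=p\psi$ for some $p$. Write $c_i=c^\phi_{\alpha_i}$. A \emph{link} is a chain $\Lambda\subseteq\x\times\x$ such that both projections of $\Lambda$ are segments and $c_1(x_1)=c_2(x_2)$ for all $(x_1,x_2)\in\Lambda$. The maps $\bar\alpha(w)=\alpha_1(w)\times\alpha_2(w)$ send links to links.

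Every segment is the first projection of a link, and also the second projection of a link. Indeed, as the traces are equal, it suffices to link two segments $I_1,I_2$ with $c_1(I_1)=c_2(I_2)=Z$. For $z\in Z$, the set $J_i(z)=I_i\cap c_i^{-1}(z)$ is a compact interval of $I_i$, and these intervals are ordered like the points of the chain $Z$. So we can take
\[
\Lambda=\bigcup_{z\in Z}\big(J_1(z)\times\{\min J_2(z)\}\big)\cup\big(\{\max J_1(z)\}\times J_2(z)\big).
\]

Let $\bar\psi=\psi\times\psi$. We define a diagram whose states are the finitely many chains $u=\bar\psi(\Lambda)\subseteq A'\times A'$, for $\Lambda$ a link, with $I_u=u$. Each link $\Lambda$ gives an $s$-edge from $\bar\psi(\Lambda)$ to $\bar\psi(\bar\alpha(s)\Lambda)$, with the path
\[
\{(\bar\psi(\lambda),\bar\psi(\bar\alpha(s)\lambda))\colon\lambda\in\Lambda\}.
\]
Let $B$ be the tree of this diagram. By the previous paragraph, the coordinate maps $p_1,p_2\colon B\to A'$ are epimorphisms. By construction, $pp_1=pp_2$ and $(p_i\times p_i)(s^B)\subseteq s^{\psi,\alpha_i}$.

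Take an epimorphism $\theta\colon\x\to B$ and an action $\beta$ that follows the diagram via $\theta$. By (P2), there are $h_i\in\Aut(\x)$ with $\psi h_i=p_i\theta$. Then $h_i\beta h_i^{-1}\in U(\alpha_i,\psi)\subseteq W_i$, and $\phi h_1=pp_1\theta=pp_2\theta=\phi h_2$. Put $h=h_2h_1^{-1}$.
\end{proof}

Taking $\phi$ constant, we obtain the following.

\begin{corollary}\label{trans}
The action of $\Aut(\x)$ on $\Hom(\Phi,\Aut(\x))$ is topologically transitive.
\end{corollary}

\subsection{Ping-pong diagrams}

Suppose that we are given the following data.
\begin{itemize}
\item A finite non-empty set $V$ with a labelling $\ell\colon V\to S\cup\{*\}$.
\item For $u\in V$ and $s\in S$ with $\ell(u)\neq s^{-1}$, a state $s\cdot u$ with label $s$. Every state with label $s$ must arise in this way.
\item Chains $I_u=\{0,1,\ldots,m_u\}$ with $m_u\ge2$, in which every non-zero element has a \emph{colour} in $S\cup\{\circ\}$. The elements $1$ and $m_u$ must have colour $\circ$.
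\item Whenever $s\cdot u$ is defined, a path $Q(u,s)$ between $I_u$ and $I_{s\cdot u}$.
\end{itemize}
Take the triples $(u,Q(u,s),s\cdot u)$ as $s$-edges, and add their inverses. The result is a diagram. We call it a \emph{ping-pong diagram} if every path $Q(u,s)$ satisfies:
\begin{itemize}
\item[(Q1)] it begins with $(0,0),(0,1),(1,1)$;
\item[(Q2)] at each of its points $(i,j)\ne(0,0)$, either $i$ has colour $s$ or $j$ has colour $\circ$;
\item[(Q3)] in each vertical step after the first, the first coordinate has colour $s$, and in each horizontal step, the second coordinate has colour $\circ$.
\end{itemize}
The \emph{level} of $i\in I_u$ is $i$. An epimorphism from the tree $B$ of the diagram is \emph{flat} if it sends all vertices of level at most $2$ to the root.

\begin{proposition}\label{rigid}
Let $\D$ be a ping-pong diagram, let $\theta\colon\x\to B$ be an epimorphism, and let $p\colon B\to A$ be a flat epimorphism. Put $\phi=p\theta$. Then $\Tr_\phi(\alpha)$ is the same for all actions $\alpha$ that follow $\D$ via $\theta$.
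\end{proposition}

\begin{proof}
Call $b'$ an \emph{$s$-partner} of $b$ if $(b,b')\in s^B$. Write $1_u$ for the vertex of level $1$ in $I_u$. If $\ell(u)\neq s^{-1}$, then only one $s$-edge starts at $u$. By (Q1) and (Q3), in this case
\begin{equation}\label{det}
\text{the only $s$-partner of $1_u$ is $1_{s\cdot u}$, and that of $m_u$ is $m_{s\cdot u}$.}
\end{equation}
A \emph{configuration} is a function $\xi\in B^\Phi$ such that $(\xi(w),\xi(sw))\in s^B$ for all $w\in\Phi$ and $s\in S$.

\smallskip
\emph{Step 1. If a configuration takes the value $r$, then all its values have level at most $1$.}

By (Q1), an $s$-partner of $r$ is either $r$ or a vertex $1_u$ with $\ell(u)=s$. Suppose that $\xi(w)=r$. Induction on the length of a non-empty reduced word $w'$, using \eqref{det}, shows that $\xi(w'w)$ is either $r$ or a vertex $1_u$, where $\ell(u)$ is the leftmost letter of $w'$.

\smallskip
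Now consider a configuration $\xi$ that omits $r$. Its \emph{support} $\omega\colon\Phi\to V$ is defined by $\xi(w)\in I_{\omega(w)}$. For any $w$ and $s$ there is exactly one $s$-edge from $\omega(w)$ to $\omega(sw)$. If $\ell(\omega(w))\neq s^{-1}$, then $\omega(sw)=s\cdot\omega(w)$, and we orient the Cayley tree from $w$ to $sw$. Otherwise $\omega(w)=s^{-1}\cdot\omega(sw)$, and we orient it from $sw$ to $w$. Each $w$ has at most one incoming edge.

Let $Y_\omega$ be the set of configurations that omit $r$ and have support $\omega$. Its greatest element is $\mu_\omega=(m_{\omega(w)})_{w\in\Phi}$.

\smallskip
\emph{Step 2. For $\eta,\zeta\in Y_\omega$, the set $\Delta(\eta,\zeta)=\{w\colon\eta(w)\neq\zeta(w)\}$ is connected in the Cayley tree, and $Y_\omega$ is a chain.}

Say that $w$ \emph{points to} its neighbour $sw$ in either of two situations: their edge leaves $w$ and $\eta(w)$ has colour $s$, or their edge enters $w$ and $\eta(w)$ has colour $\circ$. Then:
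\begin{itemize}
\item[(a)] each vertex points to at most one neighbour;
\item[(b)] of any two neighbours, at least one points to the other, by (Q2);
\item[(c)] if $\eta$ and $\zeta$ agree at $w$ and differ at a neighbour $w'$, then $w$ points to $w'$, by (Q3).
\end{itemize}
If $\Delta(\eta,\zeta)$ is disconnected, there is a geodesic $w_0,\ldots,w_{k+1}$, with $k\ge1$, that meets it exactly in $w_0$ and $w_{k+1}$. By (c), $w_1$ points to $w_0$. By (a) and (b), $w_2$ then points to $w_1$, and so on, until $w_k$ points to $w_{k-1}$. But $w_k$ points to $w_{k+1}$ by (c), which contradicts (a).

Since paths are chains, the sign of $\eta(w)-\zeta(w)$ is the same at adjacent vertices of $\Delta(\eta,\zeta)$. So it is constant on this set, and $\eta,\zeta$ are comparable.

\smallskip
Fix an action $\alpha$ that follows $\D$ via $\theta$, and let $c=c^\theta_\alpha$. By (D1), the values of $c$ are configurations.

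\smallskip
\emph{Step 3. For every support $\omega$ there is a terminal $x$ with $c(x)=\mu_\omega$.}

Let $W$ be a finite subtree of the Cayley tree. Some $w_0\in W$ has no incoming edge in $W$. As no vertex has two incoming edges, all edges of $W$ are oriented away from $w_0$. Choose a terminal $x$ with $\theta\alpha(w_0)x=\mu_\omega(w_0)$. By \eqref{det}, $c(x)$ agrees with $\mu_\omega$ on $W$. The claim follows by compactness.

\smallskip
\emph{Step 4. If $c(x),\eta\in Y_\omega$, $\eta\le c(x)$, and $\eta$ has a value of level at least $3$, then $\eta\in c([r,x])$.}

For $y\le x$, either $c(y)\in Y_\omega$, or $c(y)$ takes the value $r$ and then $c(y)\le\eta$ by Step 1. Thus the compact sets $\{y\le x\colon c(y)\le\eta\}$ and $\{y\le x\colon c(y)\ge\eta\}$ cover $[r,x]$. They contain $r$ and $x$, respectively.

Suppose that they are disjoint. Let $y$ be the maximum of the first, and $z$ the minimum of the second. Then $z$ is the immediate successor of $y$, so the levels of $c(y)(w)$ and $c(z)(w)$ differ by at most $1$ for all $w$. In particular, $c(y)$ has a value of level at least $2$. By Step 1, $c(y)\in Y_\omega$.

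We now have $c(y)<\eta<c(z)$ in $Y_\omega$. Let $\Delta=\Delta(c(y),c(z))$. At each $w\in\Delta$, the configuration $\eta$ agrees with exactly one of $c(y)$ and $c(z)$. If $w,sw\in\Delta$, then (D2), applied to $\alpha(w)y$ and $\alpha(w)z$, shows that
\[
(c(y)(w),c(y)(sw))\quad\text{and}\quad(c(z)(w),c(z)(sw))
\]
are consecutive in the path of the $s$-edge from $\omega(w)$ to $\omega(sw)$. The pair $(\eta(w),\eta(sw))$ lies on that path between them, so it equals one of them. Since $\Delta$ is connected, $\eta=c(y)$ or $\eta=c(z)$, a contradiction.

\smallskip
We can now compute the trace. Let $\mathbf r\in A^\Phi$ be the constant function $r$, and for $\xi\in Y_\omega$ put
\[
Z(\xi)=\{\mathbf r\}\cup\{p\circ\eta\colon\eta\in Y_\omega,\ \eta\le\xi\}.
\]
By Steps 1 and 4 and the flatness of $p$, the set $c^\phi_\alpha([r,x])$ equals $\{\mathbf r\}$ if $c(x)$ takes the value $r$, and equals $Z(c(x))$ otherwise.

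In the Cantor case, Step 3 shows that the trace consists of the sets $Z(\mu_\omega)$, for all supports $\omega$. In the Lelek case, Steps 3 and 4 show that every $\xi\in Y_\omega$ is a value of $c$, unless all its values have level at most $2$, and then $Z(\xi)=\{\mathbf r\}$. So the trace consists of $\{\mathbf r\}$ and the sets $Z(\xi)$, for all configurations $\xi$ that omit $r$. Neither description involves $\alpha$.
\end{proof}

Next we show that ping-pong diagrams approximate every action. Part (2) will be needed for $H(X)$.

\begin{proposition}\label{exist}
Let $\alpha$ be an action and let $\phi\colon\x\to A$ be an epimorphism.
\begin{enumerate}
\item There are a ping-pong diagram and a flat epimorphism $p\colon B\to A$ from its tree such that $(p\times p)(s^B)\subseteq s^{\phi,\alpha}$ for all $s\in S$.
\item There are a ping-pong diagram without diagonal steps and a flat epimorphism $p\colon B\to A$ from its tree such that, for all $s\in S$, every pair in $(p\times p)(s^B)$ is coordinatewise equal or adjacent to a pair in $s^{\phi,\alpha}$.
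\end{enumerate}
\end{proposition}

\begin{proof}
For each terminal $a\in A$ and $s\in S$, choose a terminal $x$ with $\phi x=a$. Put $s\cdot a=\phi\alpha(s)x$, which is terminal, and
\[
P(a,s)=\{(\phi y,\phi\alpha(s)y)\colon y\le x\}.
\]
This is a path between $[r,a]$ and $[r,s\cdot a]$. For (2), replace each of its diagonal steps by a horizontal step followed by a vertical one.

Let $V$ be the smallest set that contains $(a,*)$ for all terminal $a$ and is closed under the operations $s\cdot(a,t)=(s\cdot a,s)$, for $t\neq s^{-1}$. Put $\ell(a,t)=t$. Order the set $\Sigma=\{\bot\}\cup S\cup\{\top\}$ linearly, with $\bot$ first and $\top$ last. Let $I_{(a,t)}$ consist of $0$ followed by $[r,a]\times\Sigma$ in the lexicographic order. The colour of $(b,\sigma)$ is $\sigma$ if $\sigma\in S$, and $\circ$ otherwise. Setting $p(0)=r$ and $p(b,\sigma)=b$ defines a flat epimorphism.

It remains to lift $P=P(a,s)$ to a path $Q=Q((a,t),s)$. For $(b,b')\in P$, let $z(b,b')=((b,s),(b',\bot))$. The path $Q$ starts with $(0,0)$ and $(0,(r,\bot))$, and runs horizontally to $z(r,r)$. It then treats the steps of $P$ in order. For a horizontal or vertical step from $(b,b')$ to $(e,e')$, it runs in the same direction from $z(b,b')$ to $z(e,e')$. For a diagonal step, it makes four moves from $z(b,b')$:
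\begin{itemize}
\item a vertical run to $((b,s),(b',\top))$;
\item a horizontal run to $((b,\top),(b',\top))$;
\item one diagonal step to $((e,\bot),(e',\bot))$;
\item a horizontal run to $z(e,e')$.
\end{itemize}
At the last point of $P$, it finishes by making the first two of these moves.

After the first step, all vertical runs have first coordinate of colour $s$, and all horizontal runs have second coordinate of colour $\circ$. Every point of $Q$ other than $(0,0)$ lies on one of these runs. So (Q1)--(Q3) hold. Moreover, $(p\times p)(Q)=P$, and $Q$ has a diagonal step only if $P$ does. Since $(s^{-1})^{\phi,\alpha}$ is the transpose of $s^{\phi,\alpha}$, the required conditions also hold for the inverse edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
We verify Rosendal's criterion. Topological transitivity is Corollary \ref{trans}. Given $N$ and $U$, pick $\alpha\in U$ and an epimorphism $\phi$ so fine that $U(\alpha,\phi)\subseteq U$ and $\{h\colon\phi h=\phi\}\subseteq N$. Take a diagram $\D$ and a map $p$ from Proposition \ref{exist}(1), and take $\theta$ with $\phi=p\theta$. The set $U'$ of actions that follow $\D$ via $\theta$ is non-empty and open by Lemma \ref{real}, and it is contained in $U(\alpha,\phi)$. By Propositions \ref{rigid} and \ref{amalg}, it is as required.
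\end{proof}

\section{The homeomorphism groups of the fans}

\subsection{Ample generics}

The main result of this subsection is the following.

\begin{theorem}\label{main}
The groups $H(L)$ and $H(F)$ have ample generics.
\end{theorem}

Density of $\Aut(\x)$ in $H(X)$ does not by itself transfer comeager orbits. The additional point is that following a diagram without diagonal steps is an open condition in the topology of $H(X)$.

Let $\D$ be a diagram and let $\theta\colon\x\to B$ be an epimorphism onto its tree. Write $X_b=\pi\theta^{-1}(b)$, and let $\partial$ be the compact set of points that lie in two different cells $X_b$. Let $O(\D,\theta)$ consist of all $\beta\in\Act(\Phi)$ such that, for every $s\in S$,
\[
\beta(s)(\partial)\cap\partial=\emptyset\quad\text{and}\quad\beta(s)(X_b)\cap X_{b'}=\emptyset\ \text{ whenever }(b,b')\notin s^B.
\]
This set is open, by compactness.

\begin{lemma}\label{robust}
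If $\D$ has no diagonal steps, then $\alpha\in\Hom(\Phi,\Aut(\x))$ follows $\D$ via $\theta$ if and only if $\alpha^*\in O(\D,\theta)$.
\end{lemma}

\begin{proof}
As there are no diagonal steps, (D2) says that on each fibre of $\pi$ at least one of the maps $\theta$ and $\theta\alpha(s)$ is constant. This is equivalent to $\alpha^*(s)(\partial)\cap\partial=\emptyset$. Assume that it holds. The set $\alpha^*(s)(X_b)$ meets $X_{b'}$ exactly when there are $x,y$ with $\pi x=\pi y$, $\theta x=b$ and $\theta\alpha(s)y=b'$. By our assumption we may take $x=y$. Hence the second condition defining $O(\D,\theta)$ is equivalent to (D1).
\end{proof}

For a countable group $\Gamma$, call an open set $O\subseteq\Act(\Gamma)$ \emph{$\epsilon$-stable} if for all non-empty open $W_1,W_2\subseteq O$ there is an $\epsilon$-homeomorphism $h$ with $hW_1h^{-1}\cap W_2\neq\emptyset$. Open subsets of $\epsilon$-stable sets are $\epsilon$-stable.

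Call $O(\D,\theta)$ \emph{$\epsilon$-regular} if $\D$ is a ping-pong diagram without diagonal steps, and there is a flat epimorphism $p$ such that all cells of $p\theta$ have diameter less than $\epsilon$.

\begin{proposition}\label{regular}
Every $\epsilon$-regular set is $\epsilon$-stable, and the union of all $\epsilon$-regular sets is dense in $\Act(\Phi)$.
\end{proposition}

\begin{proof}
Let $O(\D,\theta)$ be $\epsilon$-regular, as witnessed by $p$, and put $\phi=p\theta$. Let $W_1,W_2$ be non-empty open subsets of $O(\D,\theta)$. By (P4), the sets $\{\alpha\colon\alpha^*\in W_i\}$ are non-empty and open in $\Hom(\Phi,\Aut(\x))$. All their elements have the same trace with respect to $\phi$, by Lemma \ref{robust} and Proposition \ref{rigid}. Proposition \ref{amalg} gives $h$ with $\phi h=\phi$ and $h^*W_1(h^*)^{-1}\cap W_2\neq\emptyset$. Since $h^*$ preserves every cell of $\phi$, it is an $\epsilon$-homeomorphism.

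For density, by (P4) it suffices to approximate $\alpha^*$, where $\alpha\in\Hom(\Phi,\Aut(\x))$. Let $0<\delta<\epsilon$, and take an epimorphism $\phi$ whose cells have diameter less than $\delta$. Take $\D$ and $p$ from Proposition \ref{exist}(2), take $\theta$ with $\phi=p\theta$, and let $\beta$ follow $\D$ via $\theta$. Then $\beta^*$ belongs to the $\epsilon$-regular set $O(\D,\theta)$. Cells of adjacent vertices intersect, so for all $z\in\x$ and $s\in S$ there is $x\in\x$ with
\[
d(\pi z,\pi x)<2\delta\quad\text{and}\quad d(\beta^*(s)\pi z,\alpha^*(s)\pi x)<2\delta.
\]
By the uniform continuity of $\alpha^*(s)$, we get $\beta^*\to\alpha^*$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The action of $H(X)$ on $\Act(\Phi)$ is topologically transitive by Corollary \ref{trans} and (P4). By Proposition \ref{regular}, for each $\epsilon>0$, every non-empty open set contains a non-empty $\epsilon$-stable one. Apply Proposition \ref{ros}.
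\end{proof}

\subsection{Actions of virtually free groups}

We now determine how far Theorem \ref{main} extends among virtually free groups.

\begin{theorem}\label{vf}
Let $X$ be the Lelek fan or the Cantor fan. A countable virtually free group has a generic action on $X$ if and only if it is finitely generated.
\end{theorem}

For a finite non-empty set $T$, let $X_T=(T\times X)/(T\times\{v\})$ be the wedge of copies of $X$, and define $\x_T$ similarly. By (P5), $\x_T\cong\x$, and so $X_T$ is homeomorphic to $X$. A \emph{folding} is a map $q\colon X_T\to X$ that restricts to a homeomorphism onto $X$ on each copy.

\begin{lemma}\label{fold}
Every folding is a uniform limit of homeomorphisms from $X_T$ onto $X$.
\end{lemma}

\begin{proof}
Composing with a homeomorphism of $X_T$, we may assume that $q(t,x)=x$. This map is induced by the analogous map $f\colon\x_T\to\x$. If $\phi\colon\x\to A$ is an epimorphism, then so is $\phi f$. By (P2) and (P5), $\phi f=\phi h$ for an isomorphism $h\colon\x_T\to\x$. The distance from $h^*$ to $q$ is at most the largest diameter of a cell of $\phi$.
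\end{proof}

Call an action on $X$ \emph{stable} if it has an $\epsilon$-stable neighbourhood for every $\epsilon>0$. This property is invariant under conjugation, so it also makes sense for actions on $X_T$.

\begin{lemma}\label{wedge}
Let $\Phi$ be free of finite rank. There is a comeager set $\mathcal G\subseteq\Act(\Phi)$ such that the wedge of any finitely many actions in $\mathcal G$ is stable.
\end{lemma}

\begin{proof}
This is trivial if $\Phi$ is trivial. Otherwise, let $\mathcal G$ consist of the actions that belong to an $\epsilon$-regular set for every $\epsilon>0$. It is comeager by Proposition \ref{regular}.

Let $\beta_t\in\mathcal G$ for $t\in T$, and choose $\delta$-regular sets $O(\D_t,\theta_t)\ni\beta_t$, with flat maps $p_t$. The disjoint union $\D$ of the $\D_t$ is a ping-pong diagram without diagonal steps. Let $\theta$ and $p$ be the wedges of the $\theta_t$ and of the $p_t$. Different copies of $X$ meet only at the top, which lies only in the cell of the root. Hence, identifying $\x_T$ with $\x$, the wedge of the $\beta_t$ belongs to $O(\D,\theta)$. The map $p$ is flat, and the diameters of the cells of $p\theta$ tend to $0$ with $\delta$. So $O(\D,\theta)$ is $\epsilon$-regular for $\delta$ small enough, and Proposition \ref{regular} applies.
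\end{proof}

Now let $\Gamma$ be a countable virtually free group. Fix a free normal subgroup $\Phi$ of finite index, possibly of infinite rank, and a set $T\ni1$ of coset representatives. Each $\beta\in\Act(\Phi)$ induces an action $\sigma_\beta$ of $\Gamma$ on $X_T$ by the usual formula
\[
\sigma_\beta(g)(t,x)=(t',\beta(f)x),\qquad\text{where } gt=t'f,\ t'\in T,\ f\in\Phi.
\]
On the $t$-th copy, $\Phi$ acts by $\beta^t(f)=\beta(t^{-1}ft)$. For $\alpha\in\Act(\Gamma)$ and $k\in H(X)$, define the folding $q_{\alpha,k}(t,x)=\alpha(t)kx$.

\begin{lemma}\label{ind}
For every neighbourhood $W$ of $\alpha\in\Act(\Gamma)$, there is an open neighbourhood $W^\flat$ of $\alpha|_\Phi$ in $\Act(\Phi)$ with the following property. If $k\beta k^{-1}\in W^\flat$, then $h\sigma_\beta h^{-1}\in W$ for all homeomorphisms $h\colon X_T\to X$ close enough to $q_{\alpha,k}$.
\end{lemma}

\begin{proof}
We may assume that $W$ is given by $d(\alpha'(g),\alpha(g))<\delta$ for $g$ in a finite set $E$. With $q=q_{\alpha,k}$ and $gt=t'f$ as above,
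\[
d(q\sigma_\beta(g),\alpha(g)q)=\max_{t\in T}d\big(\alpha(t')k\beta(f)k^{-1},\alpha(t')\alpha(f)\big).
\]
Choose $W^\flat$ so that this is less than $\delta$ for all $g\in E$ whenever $k\beta k^{-1}\in W^\flat$. The inequalities persist when $q$ is replaced by a nearby homeomorphism $h$, and
\[
d(h\sigma_\beta(g),\alpha(g)h)=d(h\sigma_\beta(g)h^{-1},\alpha(g)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{vf}]
($\Leftarrow$) Here $\Phi$ has finite rank. We first check topological transitivity. Let $W_i$ be an open neighbourhood of $\alpha_i\in\Act(\Gamma)$, for $i=1,2$. By topological transitivity for $\Phi$, there are $\beta\in W_1^\flat$ and $k\in H(X)$ with $k\beta k^{-1}\in W_2^\flat$. Lemmas \ref{fold} and \ref{ind} give homeomorphisms $h_1$ and $h_2$, as close as we wish to $q_{\alpha_1,\Id}$ and $q_{\alpha_2,k}$, such that $h_i\sigma_\beta h_i^{-1}\in W_i$. Thus $h_2h_1^{-1}$ conjugates an element of $W_1$ into $W_2$.

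Next, \emph{if $\alpha|_\Phi$ is stable, then so is $\alpha$.} Given $\epsilon>0$, choose $\delta>0$ such that $d(\alpha(t),\alpha(t)k)<\epsilon/3$ for all $t\in T$ and all $\delta$-homeomorphisms $k$. Let $O$ be a $\delta$-stable neighbourhood of $\alpha|_\Phi$, and put
\[
U=\{\alpha'\colon\alpha'|_\Phi\in O\text{ and }d(\alpha'(t),\alpha(t))<\epsilon/3\text{ for all }t\in T\}.
\]
Repeat the previous argument with $W_1,W_2\subseteq U$. We may assume that $W_i^\flat\subseteq O$, so $k$ can be taken to be a $\delta$-homeomorphism. Then $d(q_{\alpha_1,\Id},q_{\alpha_2,k})<\epsilon$, and we can arrange that $h_2h_1^{-1}$ is an $\epsilon$-homeomorphism. Hence $U$ is $\epsilon$-stable.

Each map $\beta\mapsto\beta^t$ is a homeomorphism of $\Act(\Phi)$. So for comeager many $\beta$ we have $\beta^t\in\mathcal G$ for all $t\in T$. For such $\beta$, the action $\sigma_\beta|_\Phi$ is stable by Lemma \ref{wedge}, and therefore $\sigma_\beta$ is stable. By Lemmas \ref{fold} and \ref{ind}, the conjugates of these actions are dense in $\Act(\Gamma)$. Proposition \ref{ros} now gives a generic action.

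\smallskip
($\Rightarrow$) Suppose that $\Gamma$ is not finitely generated. Then $\Phi$ has an infinite basis $e_1,e_2,\ldots$. Fix $g_0\in H(X)$ and $\epsilon>0$ with $d(g_0,\Id)>3\epsilon$. By Proposition \ref{ros}, it is enough to show that no non-empty open $U\subseteq\Act(\Gamma)$ is $\epsilon$-stable.

Pick $\alpha\in U$. We may assume that membership in $U^\flat$ depends only on the values at $e_1,\ldots,e_m$, for some $m$. Let $M_0$ be the normal closure in $\Phi$ of $\{e_j\colon j>m\}$, and let $M=\bigcap_{t\in T}tM_0t^{-1}$. Finitely many non-trivial normal subgroups of a free group have non-trivial intersection, so there is $f\in M\setminus\{1\}$.

Let $\beta_1$ agree with $\alpha$ on $e_1,\ldots,e_m$ and be trivial on the other generators. Then $\beta_1\in U^\flat$ and $\sigma_{\beta_1}$ is trivial on $M$. By Lemmas \ref{fold} and \ref{ind}, some $\alpha_1\in U$ is trivial on $M$.

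Take a finite quotient $K$ of $\Phi$ in which $f$ is non-trivial. Let $\tau$ be the action of $\Phi$ on $X_K$ given by $\tau(w)(j,x)=(wj,\alpha(w)x)$. The folding $(j,x)\mapsto x$ intertwines $\tau$ and $\alpha|_\Phi$, so by Lemma \ref{fold} some conjugate $\beta_2$ of $\tau$ lies in $U^\flat$. There is also a folding $q$ with $q(1,x)=x$ and $q(\tau(f)(1,x))=g_0x$ for all $x$. Approximating $q$ by a homeomorphism, we see that $d(k\beta_2(f)k^{-1},\Id)>3\epsilon$ for some $k\in H(X)$.

Choose $j>m$ such that $e_j$ does not occur in $f$, and redefine $\beta_2(e_j)$ to be $k$. We still have $\beta_2\in U^\flat$, and $f'=e_jfe_j^{-1}\in M$ satisfies $d(\beta_2(f'),\Id)>3\epsilon$. Since $q_{\alpha,\Id}$ is the identity on the copy indexed by $1$, Lemmas \ref{fold} and \ref{ind} give $\alpha_2\in U$ with $d(\alpha_2(f'),\Id)>3\epsilon$. Thus the open sets
\[
\{\alpha'\in U\colon d(\alpha'(f'),\Id)<\epsilon\}\quad\text{and}\quad\{\alpha'\in U\colon d(\alpha'(f'),\Id)>3\epsilon\}
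\]
are both non-empty. No $\epsilon$-homeomorphism conjugates an element of the first into the second.
\end{proof}

\subsection{Consequences of ample generics}

Kechris--Rosendal \cite[Section 6]{KR} proved that a Polish group $G$ with ample generics has the following properties.
\begin{itemize}
\item[(K1)] Every homomorphism from $G$ to a separable topological group is continuous.
\item[(K2)] Every subgroup of index less than $2^{\aleph_0}$ is open.
\item[(K3)] If $G$ is the union of an increasing sequence of symmetric sets $W_i$, then some power of some $W_i$ is a neighbourhood of the identity.
\end{itemize}
It is shown in \cite[Subsection 3.1]{BK} that $H(L)$ is generated by every neighbourhood of the identity, and so has no proper open subgroup. Together with Theorem \ref{main}, this gives the next corollary.

\begin{corollary}\label{ac}
Every homomorphism from $H(L)$ or $H(F)$ to a separable topological group is continuous. The group $H(L)$ has no proper subgroup of index less than $2^{\aleph_0}$.
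\end{corollary}

A group has the \emph{Bergman property} if, whenever it is the union of an increasing sequence of symmetric sets $W_i$, it is equal to $W_i^k$ for some $i$ and $k$.

\begin{corollary}\label{berg}
The group $H(L)$ has the Bergman property.
\end{corollary}

\begin{proof}
By (K3), it suffices to show that every neighbourhood $N$ of the identity has a power equal to $H(L)$. Choose an epimorphism $\phi\colon\lel\to A$ such that $h^*\in N$ for all $h$ in the subgroup $G_\phi=\{h\in\Aut(\lel)\colon\phi h=\phi\}$.

We check that $G_\phi$ has finitely many double cosets (compare \cite[Subsection 1.3]{BK}). For $g\in\Aut(\lel)$, let $\psi_g(x)=\{(\phi y,\phi gy)\colon y\le x\}$. The values of $\psi_g$ are chains in $A\times A$. Ordered by the initial segment relation, they form a tree $A_g$, and there are finitely many possibilities for $A_g$. The map $\psi_g$ factors through any epimorphism through which $\phi$ and $\phi g$ factor, so it is continuous, and it is an epimorphism onto $A_g$. If $A_g=A_{g'}$, then $\psi_{g'}=\psi_gh$ for some $h$, by (P2). Comparing the greatest elements of the chains gives $\phi=\phi h$ and $\phi g'=\phi gh$. Hence $g'\in G_\phi gG_\phi$.

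By (P4), it follows that $H(L)=NEN^2$ for a finite set $E$. We may assume that $N$ is symmetric. Since $N$ generates $H(L)$, the set $E$ is contained in a power of $N$.
\end{proof}

A topological group is \emph{quasi non-archimedean} \cite{GL} if for every $n$ and every neighbourhood $N$ of the identity there is a neighbourhood $N'$ of the identity such that any $n$ elements of $N'$ generate a subgroup contained in $N$.

\begin{proposition}\label{qna}
The groups $H(L)$ and $H(F)$ are not quasi non-archimedean.
\end{proposition}

\begin{proof}
We show that the condition fails for $n=1$. Fix $x\in X$ with $\rho=d(x,v)>0$, and let $0<\delta<\rho/4$. Take an epimorphism $\theta$ from $\x$ onto a wedge $B$ of non-degenerate chains, with cells of diameter less than $\delta$. Form a diagram for one generator $s$, whose states are the branches $\{0,\ldots,m\}$ of $B$. Its $s$-edges are loops, one at each branch, with the path
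\[
(0,0),(1,0),(2,1),\ldots,(m,m-1),(m,m).
\]
Let $\alpha$ follow this diagram via $\theta$, and put $g=\alpha(s)^*$. Then $d(g,\Id)<2\delta$, and some power $g^k$ sends the cells of all non-maximal vertices into the cell of the root. One of these cells contains a point within $\delta$ of $x$. Therefore $d(g^k,\Id)\ge\rho-2\delta>\rho/2$, although $\delta$ is arbitrarily small.
\end{proof}

\end{document}
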